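\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\len}{\operatorname{length}}

\title[Max Noether's theorem on an arbitrary surface]{Max Noether's theorem on an arbitrary surface: the gonality sequence of ample curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Max Noether's theorem on special divisors of plane curves to sufficiently ample curves on any smooth projective surface. A numerical formula gives the gonality sequence $(d_r)_{r\geq 1}$ of such a curve up to a bounded error, for all $r$ beyond a fixed bound. For all but $O(\sqrt g)$ values of $r$, where $g$ is the genus, the formula is exact and we classify the linear systems of minimal degree. Both error terms have the best possible order. The main tool is an explicit square-root form of Clifford's inequality for ample curves.
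\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be an integral curve of arithmetic genus $g$ on a smooth projective surface $S$, over an algebraically closed field of characteristic zero. The \emph{gonality sequence} of $C$ (see \cite{LM}) is given by
$$d_r(C)=\min\{\deg A \mid h^0(C,A)\geq r+1\}.$$
Here $A$ runs over the torsion-free sheaves of rank one on $C$, that is, over the classes of generalized divisors of \cite{Har}, and $\deg A=\chi(A)+g-1$. On a smooth curve these are just the line bundles. A sheaf attaining the minimum is said to \emph{compute} $d_r(C)$.

One obtains special divisors on $C$ by restricting a line bundle from $S$ and assigning base points. To record the outcome, write $K$ for the canonical class of $S$, and call a line bundle $M$ on $S$ \emph{admissible} if $M-K$ and $C-M$ are both ample. Let $I_r$ be the set of pairs $(M,h)$ with
$$M \text{ admissible},\qquad h\geq 0,\qquad r=\chi(M)-1-h,$$
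and put
$$\delta_r(C)=\min\big(\{g+r\}\cup\{M\cdot C-h \mid (M,h)\in I_r\}\big).$$
This number depends only on the numerical class of $C$. On two surfaces it is known to be the whole answer.

\begin{thm}[\cite{Cil,Har,CDJP}]\label{thm_known}
If $C$ is a smooth curve on $\PP^2$ or on $\PP^1\times\PP^1$, then $d_r(C)=\delta_r(C)$ for $0<r<g$.
\end{thm}

The plane case was stated by Max Noether and proved by Ciliberto and by Hartshorne. The case of $\PP^1\times\PP^1$ is due to Cools, D'Adderio, Jensen and Panizzut. In \cite[Section 5]{CDJP} they ask whether Hartshorne's induction can be carried out on other surfaces, and they point out that one of its steps is special to these two. By a different method, we prove a version of Theorem \ref{thm_known} on every surface. There is no assumption on the Kodaira dimension, irregularity or Picard number of $S$, and $C$ need not be general or smooth.

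\begin{thm}\label{thm_main}
Let $\KK\subset N^1(S)_\RR$ be a closed cone whose nonzero elements are ample. There is a constant $c=c(S,\KK)$ such that the following holds for every integral curve $C\subset S$ with class in $\KK$ and $C^2\geq c$.
\begin{enumerate}
\item For all $r\geq c$, we have $\delta_r(C)-c\leq d_r(C)\leq\delta_r(C)$.
\item For all but at most $c\sqrt g$ values of $r$ with $0<r<g$, we have $d_r(C)=\delta_r(C)$, and the sheaves computing $d_r(C)$ are exactly the sheaves $M\otimes\II_{Z,C}$, where $(M,h)\in I_r$ attains the minimum and $Z\subset C$ is any subscheme of length $h$.
\item If $r\geq c$ and $d_r(C)\leq g-1$, then every linear system computing $d_r(C)$ is cut out by $|M\otimes\II_Z|$, for an admissible $M$ and a finite subscheme $Z\subset C$ with $h^1(S,M\otimes\II_Z)\leq c$.
\end{enumerate}
\end{thm}

For instance, the theorem applies to all integral curves in $|mH|$ with $H$ ample and $m\gg0$. Example \ref{ex_optimal} shows that the error in (1) does occur, and that the number of exceptions in (2) can be of order $\sqrt g$. The finitely many ranks $r<c$ are covered by Proposition \ref{prop_small}. We do not make $c$ explicit, and Theorem \ref{thm_main} does not replace the exact statement of Theorem \ref{thm_known}.

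\begin{rem}
Lange and Martens \cite{LM} looked for curves violating the \emph{slope inequality} $\frac{d_r}{r}\geq\frac{d_{r+1}}{r+1}$. They found them among plane curves, extremal curves, curves on general K3 surfaces and complete intersections in $\PP^3$. Corollary \ref{cor_slope} shows that on every polarized surface $(S,H)$, every integral curve in $|mH|$ with $m\gg 0$ violates it at least $\sqrt g/c$ times.
\end{rem}

The proof rests on the following explicit statement, which involves no cone. Fix once and for all a very ample divisor $B$ on $S$ such that $B+2K$ and $B-2K$ are ample, and write $t^+=\max\{t,0\}$.

\begin{thm}\label{thm_sqrt}
Let $C\subset S$ be an ample integral curve, and put $n=\sqrt{C^2}$ and $b=B\cdot C$. Let $A$ be a torsion-free sheaf of rank one on $C$ with $h^0(A),h^1(A)>0$, and put
$$x=\sqrt{2\,(h^0(A)-9b)^+},\qquad y=\sqrt{2\,(h^1(A)-9b)^+}.$$
\begin{enumerate}
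\item We have $x+y\leq n$.
\item Suppose that $x+\sqrt2\,y>n$. Then there are a line bundle $M$ on $S$ with
$$M\cdot C\leq n\Big(n-\frac{y^2}{n-x}\Big)$$
and a subspace $V\subset H^0(S,M)$ of dimension $h^0(A)$ with finite base scheme, such that the subsheaf of $M|_C$ generated by $V$ is isomorphic to the subsheaf of $A$ generated by $H^0(A)$.
\end{enumerate}
\end{thm}

When $b$ is small compared to $C^2$, part (1) says that $\sqrt{h^0(A)}+\sqrt{h^1(A)}$ is at most about $\sqrt g$. Clifford's theorem only gives $h^0(A)+h^1(A)\leq g+1$.

On an arbitrary surface, linear systems of degree below about $C^2/4$ are understood through the work of Serrano \cite{Ser} and Reider \cite{Rei}; see also \cite{Laz,Pao,Ras}. This is essentially the case $x=0$ of part (2). It leaves out the degrees between $C^2/4$ and $g-1\approx C^2/2$, and it does not determine the minimal degree when the rank is large. Further results concern particular classes of curves: space curves \cite{CL,CC}, curves on K3 surfaces \cite{DM,Hab}, general curves on Hirzebruch surfaces \cite{LV}, and curves on regular surfaces under positivity assumptions on $-K$ \cite{GK}.

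Like Reider and Lazarsfeld, we apply Bogomolov's inequality to the kernel of an evaluation map. Feyzbakhsh and Li \cite{FL} bound the number of sections through Harder--Narasimhan polygons for tilt stability on $\PP^2$ and on K3 surfaces, and Theorem \ref{thm_sqrt}(1) is in the spirit of their bounds. To work on any surface, we cut the ordinary Harder--Narasimhan filtration of the kernel at a fixed slope and play the two resulting sheaves off against each other.

Section 2 contains the inequality $d_r(C)\leq\delta_r(C)$ and some uniform estimates. Theorem \ref{thm_sqrt} is proved in Section 3. In Section 4 we measure how far base points can be from imposing independent conditions. Theorem \ref{thm_main} and its complements are proved in Section 5.

\section{The upper bound for curves on a surface}

From now on $C$ is an ample integral curve on $S$, and we drop it from the notation $d_r(C)$, $\delta_r(C)$. For a torsion-free sheaf $A$ of rank one on $C$, put $A^\dagger=\mathcal{H}om(A,\omega_C)$. Then $A^{\dagger\dagger}=A$, and passing to $A^\dagger$ exchanges $h^0$ and $h^1$ (see \cite[Section 1]{Har}). For a line bundle $M$ on $S$, put
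$$M^*=K+C-M.$$
Then $M^*|_C=(M|_C)^\dagger$, and $M^*$ is admissible if and only if $M$ is.

\begin{lem}\label{lem_upper}
If $M$ is admissible, then $H^0(S,M)\to H^0(C,M|_C)$ is an isomorphism, and
$$h^0(M|_C)=\chi(M),\qquad h^1(M|_C)=\chi(M^*).$$
In particular, $d_r\leq\delta_r$ for all $r$.
\end{lem}

\begin{proof}
By Kodaira vanishing, $H^i(M)=0$ for $i>0$ and $H^i(M-C)=0$ for $i<2$. The same holds for $M^*$, and the first assertions follow. If $(M,h)\in I_r$ and $Z\subset C$ has length $h$, then $M\otimes\II_{Z,C}$ has degree $M\cdot C-h$ and at least $r+1$ sections. Finally, $d_r\leq g+r$ by Riemann--Roch.
\end{proof}

It is convenient to use indices of speciality instead of degrees. Put
$$s_r=g+r-d_r,\qquad \sigma_r=g+r-\delta_r.$$
A sheaf $A$ computing $d_r$ is globally generated, with $h^0(A)=r+1$ and $h^1(A)=s_r$. The sequence $(s_r)_{r\geq0}$ is non-increasing, starts at $s_0=g$, and vanishes exactly for $r\geq g$. By Lemma \ref{lem_upper} and Riemann--Roch, an admissible $M$ satisfies
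\begin{equation}\label{eq_RR}
\chi(M)-\chi(M^*)=M\cdot C+1-g.
\end{equation}
Hence
\begin{equation}\label{eq_sigma}
s_r\geq\sigma_r=\max\big(\{0\}\cup\{\chi(M^*)\mid M\text{ admissible},\ \chi(M)\geq r+1\}\big).
\end{equation}

Write $n=\sqrt{C^2}$ and $\xi=C/n\in N^1(S)_\RR$. By the Hodge index theorem,
$$\|v\|^2=2(\xi\cdot v)^2-v^2$$
defines a Euclidean norm on $N^1(S)_\RR$, and $\|v\|=\max\{v\cdot v'\mid\|v'\|\leq1\}$.

Except in Section 3, we assume that the class of $C$ lies in $\KK$. The letter $c$ then denotes a positive constant depending only on $S$ and $\KK$, whose value may increase from one occurrence to the next. The same convention applies to $O(\cdot)$. The class $\xi$ varies in a compact subset of the ample cone. So the norms above are uniformly equivalent, $b=O(n)$, $g=n^2/2+O(n)$, and there is a fixed $\theta\in(0,1)$ for which (P1) below holds. We will use the following facts.
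\begin{itemize}
\item[(P1)] If $\lambda>0$ and $\|v\|\leq\theta\lambda$, then $\lambda\xi+v$ is ample.
\item[(P2)] If $\Gamma\neq0$ is effective, then $\xi\cdot\Gamma\geq\theta\|\Gamma\|\geq1/c$. If moreover $\|v\|\leq\theta\lambda/2$, then $(\lambda\xi+v)\cdot\Gamma\geq\frac\lambda2\,\xi\cdot\Gamma$.
\item[(P3)] If $\Gamma$ is effective, then $h^1(\OO_\Gamma)\leq c(\xi\cdot\Gamma+1)^2$.
\item[(P4)] If $M$ is nef and effective, then $h^0(M)\leq M^2/2+c(\xi\cdot M+1)$.
\end{itemize}
Indeed, (P2) follows from (P1). For (P3), note that $h^1(\OO_\Gamma)\leq h^1(\OO_S)+h^0(K+\Gamma)$, and that repeated restriction to a smooth curve in $|B|$ gives $h^0(L)\leq(B\cdot L+1)^2$ for every effective $L$. For (P4), use $h^0(M)\leq h^0(M+B)=\chi(M+B)$.

\begin{lem}\label{lem_near}
There is a constant $c_0$ such that $\sqrt{2(r+1)}+\sqrt{2\sigma_r}\geq n-c_0$ for all $r\geq0$.
\end{lem}

\begin{proof}
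Put $u=\sqrt{2(r+1)}$ and $c_0=2\lambda$, where $\lambda$ is a large constant. We may assume that $u\leq n-2\lambda$. The classes of line bundles form a lattice, so there is an $M$ with
$$M-\tfrac12K=(u+\lambda)\xi+v,\qquad M^*-\tfrac12K=(n-u-\lambda)\xi-v,$$
where $\|v\|$ is bounded independently of $\lambda$. For $\lambda$ large, $M$ is admissible by (P1). Since $2\chi(L)=(L-\frac12K)^2+O(1)$ for all $L$, we also get $2\chi(M)\geq u^2$ and $2\chi(M^*)\geq(n-u-2\lambda)^2$. Now apply \eqref{eq_sigma}.
\end{proof}

\section{A square-root form of Clifford's inequality}

In this section $C$ is any ample integral curve, and slopes are taken with respect to $C$. We use Bogomolov's inequality \cite[Theorem 3.4.1]{HL}: a torsion-free sheaf $E$ on $S$ that is slope semistable for some ample class satisfies
$$\ch_2(E)\leq \frac{c_1(E)^2}{2\rk E}.$$

\begin{lem}\label{lem_gg}
Let $0\to N\to P\to A\to0$ be an exact sequence on $S$. Suppose that $A$ is a torsion-free sheaf of rank one on $C$, that $N$ is torsion-free with $c_1(N)\cdot C<0$, and that $P$ is globally generated. Then $P$ is torsion-free, $c_1(P)$ is nef, and $\ch_2(P)\leq c_1(P)^2/2$.
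\end{lem}

\begin{proof}
The torsion subsheaf $T\subset P$ injects into $A$. If $T\neq0$, then $c_1(T)=C$, so $c_1(P/T)=c_1(N)$ has negative degree. This is impossible, because $P/T$ is torsion-free and globally generated.

Let $\rho=\rk P$. The sheaf $P$ is locally free outside a finite set, so $\rho-1$ general sections are independent outside a finite set. The quotient $P/\OO_S^{\rho-1}$ has no subsheaf of finite length, since $P$ has none and $\operatorname{Ext}^1(\OO_p,\OO_S)=0$ for every point $p$. It is therefore of the form $\II_Y\otimes\det P$ with $Y$ finite. As it is globally generated, $\det P$ is nef. Finally, $\ch_2(P)=c_1(P)^2/2-\len Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sqrt}]
By the choice of $B$, we have $|K\cdot D|\leq\frac12B\cdot D$ for every nef class $D$, and $B-K$ is ample.

Since $h^1(A)>0$, the sheaf $A$ embeds in $\omega_C$. Thus $2h^0(A)\leq2g\leq n^2+18b$, that is, $x\leq n$. So there is nothing to prove if $y=0$, and we assume that $y>0$. Replacing $A$ by the subsheaf generated by its sections preserves $x$ and does not decrease $y$. We may therefore assume that $A$ is globally generated. Put $V=H^0(A)$ and
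$$F=\ker(V\otimes\OO_S\to A),\qquad \beta=(B-K)\cdot C\geq b/2.$$
Let $F_1\subset F$ be the part of the Harder--Narasimhan filtration whose factors have slope greater than $-\beta$. With $N=F/F_1$ and $P=(V\otimes\OO_S)/F_1$, we get an exact sequence
$$0\to N\to P\to A\to0,$$
in which $N$ is torsion-free with all slopes at most $-\beta$.

The space $H^2(F_1(B))$ is dual to $\operatorname{Hom}(F_1,\OO_S(K-B))$, which vanishes because $K-B$ has slope $-\beta$. Also $H^1(B)=H^2(B)=0$. Hence
\begin{equation}\label{eq_van}
H^1(P(B))=H^2(P(B))=0.
\end{equation}
If $N=0$, this says that $h^1(A(B))=0$, so $h^1(A)\leq b$, contrary to $y>0$. Thus $\rho=\rk N=\rk P$ is positive, and Lemma \ref{lem_gg} applies. Put $p=c_1(P)=C+c_1(N)$ and $t=\xi\cdot p$. Then $0\leq t<n$.

We apply Riemann--Roch in the form
$$\chi(E(B))=\ch_2(E)+c_1(E)\cdot(B-\tfrac12K)+\rk(E)\,\chi(B)$$
to $P$ and to $N$, and we first bound the last two terms. We have $\rho\beta\leq-c_1(N)\cdot C\leq C^2$, and $B^2\,C^2\leq b^2$ by the Hodge index theorem. So $\rho\leq2b/B^2$. Since $B$ is very ample, $\chi(B)=h^0(B)\leq B^2+2\leq3B^2$. Hence
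$$\rho\,\chi(B)\leq6b.$$
Since $p^2\geq0$ and $B^2\geq 0$, we have $p\cdot B\leq\|p\|\,\|B\|\leq2tb/n\leq2b$. Hence
$$p\cdot(B-\tfrac12K)\leq\tfrac52b,\qquad c_1(N)\cdot(B-\tfrac12K)\leq\tfrac52b-\tfrac34b\leq2b.$$

The space $V$ injects into $H^0(P)\subset H^0(P(B))$. By \eqref{eq_van} and Lemma \ref{lem_gg},
$$h^0(A)\leq\chi(P(B))\leq p^2/2+9b\leq t^2/2+9b.$$
This means that $x\leq t$. Next, $\chi(A(B))=h^0(A)-h^1(A)+b$, so
$$h^1(A)-b\leq\chi(P(B))-\chi(A(B))=\chi(N(B))\leq\ch_2(N)+8b.$$
This means that $y^2\leq2\ch_2(N)$.

Let $N_1,\dots,N_\ell$ be the Harder--Narasimhan factors of $N$, with $N_\ell$ the quotient of smallest slope. Write $\rho_i=\rk N_i$ and $a_i=-\xi\cdot c_1(N_i)>0$. Then $\sum a_i=n-t\leq n-x$. Bogomolov's inequality and the Hodge index theorem give
\begin{equation}\label{eq_key}
y^2\leq2\ch_2(N)\leq\sum_{i=1}^\ell\frac{a_i^2}{\rho_i}\leq(n-x)\frac{a_\ell}{\rho_\ell}\leq\frac{(n-x)^2}{\rho_\ell}.
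\end{equation}
Therefore $x+\sqrt{\rho_\ell}\,y\leq n$, which proves (1).

Under the hypothesis of (2), we must have $\rho_\ell=1$, and then $a_\ell\geq y^2/(n-x)$ by \eqref{eq_key}. Dividing $P$ by the kernel of $N\to N_\ell$ gives an exact sequence
$$0\to N_\ell\to P'\to A\to0.$$
By Lemma \ref{lem_gg}, $P'$ is torsion-free of rank one. So $P'=M\otimes\II_Y$, with $Y$ finite and $M\cdot C=n(n-a_\ell)$. The space $V$ injects into $H^0(P')$ and generates $P'$. Both $A$ and the image of $P'$ in $M|_C$ are the quotient of $P'|_C$ by its torsion, so they are isomorphic.
\end{proof}

\section{Conditions imposed by base points}

Theorem \ref{thm_sqrt} turns a linear system on $C$ into a linear system on $S$ with finitely many base points. We now estimate the number of conditions that these points impose. The first lemma is the form of Reider's method due to Beltrametti and Sommese \cite{BS}. We recall the proof, since we need the statement for a given subscheme.

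\begin{lem}\label{lem_reider}
Let $L$ be an ample line bundle and $Z\subset S$ a finite subscheme with $L^2>4\len Z$ and $H^1(\II_Z(K+L))\neq0$. Then there is an effective divisor $\Gamma\neq0$ with $\len(Z\cap\Gamma)>\frac12L\cdot\Gamma$.
\end{lem}

\begin{proof}
We may assume that $Z$ is minimal with $H^1(\II_Z(K+L))\neq0$. It is nonempty by Kodaira vanishing. Serre duality gives a non-split extension
$$0\to\OO_S\to E\to L\otimes\II_Z\to0.$$
It is the pullback of an extension $0\to\OO_S\to E^{\vee\vee}\to L\otimes\II_{Z'}\to0$ with $Z'\subset Z$, which is then non-split as well. By minimality $Z'=Z$, so $E$ is locally free.

By Bogomolov's inequality, $E$ is unstable with respect to $L$. So it has a saturated invertible subsheaf $G$ with $G\cdot L>L^2/2$. This subsheaf maps nontrivially to $L\otimes\II_Z$. Hence $G=L-\Gamma$, where $\Gamma$ is effective, contains $Z$, and satisfies $0<L\cdot\Gamma<L^2/2$. The Hodge index theorem gives $\Gamma^2<\frac12L\cdot\Gamma$. Therefore $\len Z=c_2(E)\geq(L-\Gamma)\cdot\Gamma>\frac12L\cdot\Gamma$.
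\end{proof}

\begin{lem}\label{lem_defect}
There are constants $\varepsilon_0>0$ and $c$ with the following property. Let $M$ be a line bundle with $k:=\xi\cdot M\geq c$ and $\|M-k\xi\|\leq\varepsilon_0k$. Let $Z\subset S$ be a finite subscheme of length $z\leq\varepsilon_0k^2$ such that $|M\otimes\II_Z|$ is nonempty and has no fixed curve.
\begin{enumerate}
\item We have $h^1(M\otimes\II_Z)\leq c(z/k+1)^2$.
\item If $h^1(M\otimes\II_Z)\neq0$, then there is an effective divisor $\Gamma'\neq0$ with $\xi\cdot\Gamma'\leq4z/k$ and
$$h^0(M-\Gamma')\geq h^0(M\otimes\II_Z)-c(z/k+1)^2.$$
\end{enumerate}
\end{lem}

\begin{proof}
Consider the effective divisors $\Gamma$, including $\Gamma=0$, such that
\begin{equation}\label{eq_rich}
\len(Z\cap\Gamma)\geq\tfrac k4\,\xi\cdot\Gamma.
\end{equation}
Choose one for which $\len(Z\cap\Gamma)$ is maximal. Then $\xi\cdot\Gamma\leq4z/k\leq4\varepsilon_0k$. Let $Z'$ be the residual scheme, with ideal $(\II_Z:\II_\Gamma)$. It has length $z-\len(Z\cap\Gamma)$, and there is an exact sequence
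$$0\to\II_{Z'}(M-\Gamma)\to M\otimes\II_Z\to T\to0,\qquad T=M\otimes\II_{Z\cap\Gamma,\Gamma}.$$

We claim that $H^1(\II_{Z'}(M-\Gamma))=0$. Put $L=M-K-\Gamma$. If $\varepsilon_0$ is small and $k$ is large, then $\|L-k\xi\|\leq\theta k/4$ by (P2). So $L$ is ample and $L^2\geq k^2/2>4z$. If the claim fails, then Lemma \ref{lem_reider} and (P2) give an effective divisor $\Gamma_1\neq0$ with
$$\len(Z'\cap\Gamma_1)>\tfrac12L\cdot\Gamma_1\geq\tfrac k4\,\xi\cdot\Gamma_1>0.$$
Taking residual schemes twice shows that
$$\len(Z\cap(\Gamma+\Gamma_1))=\len(Z\cap\Gamma)+\len(Z'\cap\Gamma_1).$$
So $\Gamma+\Gamma_1$ satisfies \eqref{eq_rich} and contradicts the choice of $\Gamma$. This proves the claim, and hence $h^1(M\otimes\II_Z)\leq h^1(T)$.

If $\Gamma=0$ we are done. Otherwise, a general section of $M\otimes\II_Z$ vanishes on no component of $\Gamma$, so it defines a map $\OO_\Gamma\to T$ with finite cokernel. Thus $h^1(T)\leq h^1(\OO_\Gamma)$, and (1) follows from (P3).

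In the situation of (2) we have $H^1(T)\neq0$, so there is a nonzero map $T\to\omega_\Gamma$. At the generic points of $\Gamma$ its image is a quotient of $\OO_\Gamma$, so it agrees there with $\OO_{\Gamma'}$ for a divisor $\Gamma'\leq\Gamma$. We have $\Gamma'\neq0$ because $\omega_\Gamma$ has no subsheaf of finite length. A section of $M\otimes\II_Z$ that maps to zero in $\omega_\Gamma$ vanishes on $\Gamma'$. Therefore
$$h^0(M\otimes\II_Z)\leq h^0(M-\Gamma')+h^0(\omega_\Gamma).$$
Since $h^0(\omega_\Gamma)=h^1(\OO_\Gamma)$, we conclude again by (P3).
\end{proof}

\section{Sharpness of the upper bound}

By Lemma \ref{lem_near}, a sheaf computing $d_r$ is close to equality in Theorem \ref{thm_sqrt}(1). We first describe all sheaves with this property.

\begin{prop}\label{prop_structure}
There is an integer $c_1\geq1$ such that the following holds if $n\geq c_1$. Let $A$ be a torsion-free sheaf of rank one on $C$, and put $R=h^0(A)$ and $s=h^1(A)$. Suppose that
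$$c_1\leq R\leq s,\qquad\sqrt{2R}+\sqrt{2s}\geq n-c_0.$$
Then the sections of $A$ generate a subsheaf $M\otimes\II_{Z,C}$, where $M$ is admissible and $Z\subset C$ is finite. With $z=\len Z$ and $e=h^1(S,M\otimes\II_Z)$, we have
$$e\leq c_1,\qquad R=\chi(M)-z+e\leq\chi(M),\qquad s\leq\chi(M^*)+e.$$
If $e>0$, then $z\geq\sqrt R/c_1$, and there is an admissible $M_1$ with
$$\chi(M_1)\geq R-c_1,\qquad\chi(M_1^*)\geq s+n/c_1.$$
\end{prop}

\begin{proof}
Put $u=\sqrt{2R}$ and $w=\sqrt{2s}$. Throughout the proof, $n$ and $R$ are sufficiently large.

\emph{Step 1: lifting to $S$.} In the notation of Theorem \ref{thm_sqrt}, we have $0\leq u-x\leq c\sqrt n$ and $0\leq w-y\leq c\sqrt n$. Part (1) of that theorem and $u\leq w$ give $u\leq n/2+c\sqrt n$. Our hypotheses give $x+y\geq n-c\sqrt n$ and $y\geq n/3$. So part (2) applies, and provides $M$ and $V$. Put $k=\xi\cdot M$. From $y^2/(n-x)\geq2y-(n-x)$ we get
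\begin{equation}\label{eq_rough}
k\leq x+2(n-x-y)\leq u+c\sqrt n\leq\tfrac23n.
\end{equation}

Let $Z$ be the intersection of $C$ with the base scheme of $V$. The sections of $A$ generate the subsheaf $A'=M\otimes\II_{Z,C}$. Two general members of $V$ have no common component, so $M$ is nef and $z\leq M^2\leq k^2$. Since $w\geq n-u-c_0$, we have
$$kn-z=\deg A'\leq\deg A=g-1+\tfrac12(u^2-w^2)\leq nu+cn.$$
In other words,
\begin{equation}\label{eq_degree}
k-u\leq z/n+c.
\end{equation}

\emph{Step 2: $M$ is nearly proportional to $C$.} By (P4),
\begin{equation}\label{eq_h0}
u^2\leq M^2+c(k+1).
\end{equation}
So $k\geq u-c$, and $k$ is large. By \eqref{eq_rough} and \eqref{eq_degree},
$$k-u\leq\min\{c\sqrt n,\ k^2/n\}+c\leq ckn^{-1/4}+c.$$
Note that $k^2-u^2\leq2k(k-u)$ and $\|M-k\xi\|^2=k^2-M^2$. Together with \eqref{eq_h0}, this shows that for any fixed $\eta>0$ we have
\begin{equation}\label{eq_eta}
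k^2-u^2\leq\eta k^2,\qquad\|M-k\xi\|\leq\eta k,
\end{equation}
once $n$ and $R$ are large enough. We take $\eta\leq\min\{\varepsilon_0,\theta/4\}$. As $n-k\geq k/2$, the bundle $M$ is then admissible by (P1).

\emph{Step 3: there are few base points.} Let $Z_1\subset Z$ be a subscheme of length $z_1\leq\varepsilon_0k^2$. Since $V\subset H^0(M\otimes\II_{Z_1})$, Lemma \ref{lem_defect}(1) applies and gives
$$R\leq\chi(M)-z_1+c(z_1/k+1)^2.$$
Fix $\varepsilon\leq\varepsilon_0$, independent of $\eta$, so small that the last term is at most $z_1/8+2c$ whenever $z_1\leq\varepsilon k^2$. Since $\chi(M)\leq k^2/2+ck$, for such $z_1$ we obtain
\begin{equation}\label{eq_z}
\tfrac74z_1\leq k^2-u^2+ck.
\end{equation}
Now require also that $\eta\leq\varepsilon$. If $z>\varepsilon k^2$, then $Z$ has a subscheme of length $\lfloor\varepsilon k^2\rfloor$, and \eqref{eq_z} contradicts \eqref{eq_eta} for large $k$. Hence $z\leq\varepsilon k^2$, and \eqref{eq_z} holds with $z_1=z$. Using \eqref{eq_degree} and \eqref{eq_rough}, we find
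$$\tfrac74z\leq2k(k-u)+ck\leq\frac{2k}{n}z+ck\leq\tfrac43z+ck.$$
Thus $z\leq ck$, and so $e\leq c$ by Lemma \ref{lem_defect}(1).

\emph{Step 4: conclusion.} By Lemma \ref{lem_upper}, $H^0(A)=H^0(A')=H^0(S,M\otimes\II_Z)$. Hence $R=\chi(M)-z+e\leq\chi(M)$. Since $\chi(A')=\chi(M)-\chi(M^*)-z$, we get $s\leq h^1(A')=\chi(M^*)+e$.

Suppose that $e>0$, and take $\Gamma'$ as in Lemma \ref{lem_defect}(2). By (P2) we have $1/c\leq\xi\cdot\Gamma'\leq4z/k\leq c$ and $\|\Gamma'\|\leq c$. In particular $z\geq\sqrt R/c$. The bundle $M_1=M-\Gamma'$ is admissible by (P1), so $\chi(M_1)=h^0(M_1)\geq R-c$. Finally, by (P2), \eqref{eq_rough} and \eqref{eq_eta},
$$\chi(M_1^*)-\chi(M^*)=(C-M)\cdot\Gamma'+O(1)\geq n/c-c.$$
It remains to choose $c_1$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Part (1) amounts to $\sigma_r\leq s_r\leq\sigma_r+c$. The first inequality is \eqref{eq_sigma}, and the second is trivial if $s_r<c_1$. So let $r\geq c_1$ and $s:=s_r\geq c_1$. Let $A$ compute $d_r$, and put $R=r+1$. By Lemma \ref{lem_near}, we can apply Proposition \ref{prop_structure} to $A$ if $R\leq s$, and to $A^\dagger$ if $R>s$.

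\medskip
{\bf Case $R\leq s$}, that is, $d_r\leq g-1$. Since $A$ is globally generated, $A=M\otimes\II_{Z,C}$. With Lemma \ref{lem_upper}, this proves (3). As $\chi(M)\geq R$, we have
$$\sigma_r\geq\chi(M^*)\geq s-e\geq s-c_1.$$
If $e=0$, then $s_r=\sigma_r$, and $(M,z)\in I_r$ attains the minimum. If $e>0$, then \eqref{eq_sigma} applied to $M_1$ gives
\begin{equation}\label{eq_jump1}
s_{r-c_1}\geq s_r+n/c_1.
\end{equation}

\medskip
{\bf Case $R>s$.} Now $M\otimes\II_{Z,C}\subset A^\dagger$, and
$$s=\chi(M)-z+e,\qquad R\leq\chi(M^*)+e.$$
If $e=0$, then \eqref{eq_sigma} applied to $M^*$ gives $s\geq\sigma_r\geq\chi(M)=s+z$. So $s_r=\sigma_r$ and $z=0$. Dualizing $M|_C\subset A^\dagger$, we see that $A$ is a subsheaf of $M^*|_C$. Its colength is $h=\chi(M^*)-R$, and $(M^*,h)\in I_r$ attains the minimum.

If $e>0$, then $\chi(M_1^*)\geq R$, so $\sigma_r\geq\chi(M_1)\geq s-c_1$. Moreover $\chi(M^*)\geq R-c_1$, so
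\begin{equation}\label{eq_jump2}
s_{r-c_1}\geq\chi(M)\geq s_r+\sqrt{s_r}/c_1-c_1.
\end{equation}

\medskip
This proves (1). It also proves the assertion of (2) for a given $r$, unless $e>0$ for some $A$ computing $d_r$. (The sheaves listed in (2) do compute $d_r$ when $d_r=\delta_r$, by the proof of Lemma \ref{lem_upper}.) We count the remaining values of $r$.

If $r<g$ and $s_r<4c_1^4$, then $r\geq g-cn$ by Lemma \ref{lem_near}. These values and those with $r<c_1$ number $O(\sqrt g)$. For any other remaining $r$, one of \eqref{eq_jump1} and \eqref{eq_jump2} holds. Since $2c_1^2\leq\sqrt{s_r}\leq n$, either of them gives $s_{r-c_1}\geq s_r+\sqrt{s_r}/(2c_1)$, and hence
$$\sqrt{s_{r-c_1}}-\sqrt{s_r}\geq\frac1{5c_1}.$$
The left hand side is nonnegative for all $r\geq c_1$, and its sum over these $r$ is at most $c_1\sqrt g$. So there are at most $5c_1^2\sqrt g$ such values.
\end{proof}

For bounded $r$, line bundles on $S$ with higher cohomology come into play, so $\chi(M)$ has to be replaced by $h^0(M)$. This range is within reach of Reider's method \cite{Rei}, and we include it to complete the picture.

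\begin{prop}\label{prop_small}
Fix $r\geq1$, and put $\mu_r=\min\{M\cdot C\mid h^0(S,M)\geq r+1\}$. There is a constant $c$, depending also on $r$, such that $\mu_r-c\leq d_r\leq\mu_r$ if $n\geq c$.
\end{prop}

\begin{proof}
Taking $M=rB$ shows that $\mu_r\leq cn$. So a bundle $M$ attaining $\mu_r$ has $h^0(M-C)=0$ for large $n$, and $d_r\leq\mu_r$. If $A$ computes $d_r$, then $x=0$ and $y^2\geq n^2-cn$ in Theorem \ref{thm_sqrt}. Part (2) of that theorem gives an $M$ with $h^0(M)\geq r+1$ and $\xi\cdot M\leq c$. The base scheme of $V$ has length at most $M^2\leq c$, so $d_r\geq M\cdot C-c\geq\mu_r-c$.
\end{proof}

In particular, if two curves as in Theorem \ref{thm_main} are numerically equivalent, then their gonality sequences differ by a bounded amount in every rank.

\begin{cor}\label{cor_slope}
Let $H$ be ample. There is a constant $c=c(S,H)$ such that for $m\geq c$, every integral curve $C\in|mH|$ satisfies $\frac{d_r}{r}<\frac{d_{r+1}}{r+1}$ for at least $\sqrt g/c$ values of $r$.
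\end{cor}

\begin{proof}
Take for $\KK$ the ray spanned by $H$. For admissible $M$, the integer $M\cdot H$ lies between $K\cdot H$ and $C\cdot H$, so it takes $O(n)$ values. When it is fixed, \eqref{eq_RR} shows that the bundles maximizing $\chi(M)$ also maximize $\chi(M^*)$. Hence the non-increasing sequence $(\sigma_r)$ takes $O(n)$ values.

Consider the range $n^2/50\leq r\leq n^2/8$. There, Lemma \ref{lem_near} and Theorem \ref{thm_sqrt}(1) give $\sqrt{2\sigma_r}=n-\sqrt{2r}+O(1)$. So each drop $\sigma_r-\sigma_{r+1}$ is $O(n)$, while the drops add up to at least $n^2/6$. Only $O(n)$ of them are nonzero, so at least $n/c$ of them have size at least $n/c$. For these $r$, Theorem \ref{thm_main}(1) gives $d_{r+1}-d_r\geq n/c-c$. This exceeds $d_r/r\leq(g+r)/r=O(1)$, as required.
\end{proof}

We finish by showing that the error terms in Theorem \ref{thm_main} are needed.

\begin{exam}\label{ex_optimal}
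Suppose that every line bundle on $S$ is numerically a multiple of a very ample class $H$, and that the smooth curves in $|H|$ have genus $\pi>0$. A very general complex surface of degree at least four in $\PP^3$ is an example. Fix $k_0$ such that $(k_0-1)H-K$ is ample and $k_0H^2\geq\pi$, and let $m$ be large.

For each $k$ with $k_0\leq k\leq m/3$, choose general curves $\Gamma_k\in|H|$ and $\Gamma'_k\in|kH|$, and put $Z_k=\Gamma_k\cap\Gamma'_k$. No three of the $\Gamma_k$ meet, and $Z_k$ is reduced and disjoint from $\Gamma_j$ for $j\neq k$. Take the divisor $\sum_k\Gamma_k$, together with all divisors obtained from it by replacing one or two terms $\Gamma_k$ by $\Gamma'_k$. They cut out $\bigcup_kZ_k$ as a scheme, and each lies in some $|jH|$ with $j\leq m$. By Bertini's theorem, there is a smooth irreducible curve $C\in|mH|$ containing every $Z_k$.

Let $r=\chi((k-1)H)$. The line bundle $\OO_C(kH-Z_k)$ has at least $r+1$ sections, coming from $\Gamma'_k$ and from the curves containing $\Gamma_k$. Hence
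$$d_r\leq kmH^2-kH^2.$$
On the other hand, for admissible $jH$, the number $\chi(jH)=h^0(jH)$ is non-decreasing in $j$, and $\chi((jH)^*)=h^0(K+(m-j)H)$ is non-increasing. So $\delta_r$ is attained at $M=kH$, where $h=\chi(kH)-1-r=kH^2-\pi$. Thus
$$\delta_r=kmH^2-kH^2+\pi\geq d_r+\pi.$$
This happens for about $m/3$ values of $r$, and $m$ is of order $\sqrt g$.
\end{exam}

\end{document}
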